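# A short proof of the divisibility theorem for $\mathcal D$-extremal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, El Khoury, Faridi, Morey, Şega and Spiroff proved that the $\mathcal D$-extremal ideal satisfies exactly the divisibility relations that can be deduced from $\mathcal D$. Their proof uses a calculus of relations and labelled decision trees. We prove the theorem directly from the definitions. The hard direction takes a maximal counterexample, tests one set, and performs one composition. We also give short proofs of their results on minimal generators and Betti numbers of powers.

## 1. The theorem

We use the definitions of [1]. Fix a field $\mathsf k$ and an integer $q\ge1$, and write $[q]=\{1,\dots,q\}$.

A *relation* is a pair $(b,B)$ with $b\in[q]$ and $\emptyset\ne B\subseteq[q]$. We call $b$ its *head*. The relation is *trivial* if $b\in B$, and it *extends* $(b,B')$ if $B'\subseteq B$. Any two relations can be composed:
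$$(b,B)\circ(c,C)=\bigl(b,\ (B\setminus\{c\})\cup C\bigr).$$
Let $\mathcal D$ be a set of relations. Let $\mathcal D^\circ$ be the set of all bracketed products of members of $\mathcal D$, that is, the smallest set that contains $\mathcal D$ and is closed under $\circ$. The set of relations *deduced from* $\mathcal D$ is
$$\overline{\mathcal D}=\{\text{trivial relations}\}\cup\{\text{extensions of members of }\mathcal D^\circ\}.$$

For a list of monomials $u=(u_1,\dots,u_q)$, put
$$u_B=\operatorname{lcm}(u_i:i\in B),\qquad \operatorname{Div}(u)=\{(b,B):u_b\mid u_B\}.$$

Say that $A\subseteq[q]$ *violates* $(b,B)$ if $b\in A$ and $A\cap B=\emptyset$. Let $Q(\mathcal D)$ be the family of nonempty subsets of $[q]$ that violate no member of $\mathcal D$. In the ring $S=\mathsf k[y_A:\emptyset\ne A\subseteq[q]]$, the *$\mathcal D$-extremal ideal* $\mathcal E_{\mathcal D}$ is generated by the list $\epsilon=(\epsilon_1,\dots,\epsilon_q)$, where
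$$\epsilon_i=\prod_{A\in Q(\mathcal D),\ i\in A}y_A .$$

**Theorem 1.** *For every set $\mathcal D$ of relations, $\operatorname{Div}(\epsilon)=\overline{\mathcal D}$. Moreover $\mathcal E_{\overline{\mathcal D}}=\mathcal E_{\mathcal D}$.*

This is the main theorem of [1] (Theorem A, Theorem 3.4). It is proved there under the assumption that $|C|\ge2$ for all $(c,C)\in\mathcal D$. That assumption makes the $\epsilon_i$ minimal generators (Proposition 3 below), and our proof does not need it.

## 2. Previous work and what is new

**The existing proof.** The only proof of this theorem that I know in the literature is the one in [1], which the 2026 sequel [2] cites. It has four stages.

1. It shows that $\overline{\mathcal D}$ is closed under composition (Propositions 2.3 and 2.5). This takes a case analysis, because extensions and trivial relations are added only after all products have been formed.
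2. It attaches a labelled decision tree to a relation and proves that the tree is finite (Construction 3.5).
3. It recursively classifies vertices as good or bad, and shows by induction that good vertices yield deductions (Definition 3.7, Lemma 3.8).
4. If the root is bad, it assembles a violating set from the "extremely bad" vertices.

**Classical relatives.** Read $(b,B)$ as the Horn clause "the elements of $B$ together imply $b$". By (1) below, Theorem 1 then becomes a completeness theorem of a classical kind; see [9] for a survey. Its relatives include:

- Armstrong's theorem on functional dependencies [5];
- the completeness of the consensus method [8];
- the subsumption theorem for SLD-resolution [7].

I claim no novelty for this logical content.

The standard proof of Armstrong's theorem can be adapted to Theorem 1, and this would already remove the trees. One forms $B^+=\{c:(c,B)\in\overline{\mathcal D}\}$ and shows that its complement violates no member of $\mathcal D$. That step still uses stage 1, followed by an iterated composition.

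**What is new.** The contribution is the proof in Section 3. It uses none of the four stages, constructs no closure $B^+$, and cites no result.

The idea of taking a maximal counterexample comes from the classical completeness proof for consensus [8]. That proof works with general clauses, splits on a missing variable, and combines two derived clauses. Here maximality is applied only once. The complement of $B$ supplies the other factor directly from $\mathcal D$, so no general clauses or translation are needed.

The same proof gives a normal form for deductions with a sharp length bound (Corollary 2). Sections 4 and 5 also recover the other principal results of [1], including its Theorem B. The proof of Theorem 1 does not depend on them.

## 3. Proof of Theorem 1

The monomial $\epsilon_B$ is the product of the $y_A$ with $A\in Q(\mathcal D)$ and $A\cap B\neq\emptyset$. Hence
$$(b,B)\in\operatorname{Div}(\epsilon)\iff\text{no member of }Q(\mathcal D)\text{ violates }(b,B).\tag{1}$$

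**Every deduced relation holds.** The set $\operatorname{Div}(\epsilon)$ contains $\mathcal D$ by (1). It contains the trivial relations and is closed under extension. It is also closed under $\circ$. Indeed, if $\epsilon_b\mid\epsilon_B$ and $\epsilon_c\mid\epsilon_C$, then every $\epsilon_i$ with $i\in B$ divides $\epsilon_{(B\setminus\{c\})\cup C}$, and therefore so does $\epsilon_b$. Thus $\overline{\mathcal D}\subseteq\operatorname{Div}(\epsilon)$.

**Every relation that holds is deduced.** Suppose not, and choose $(b,B)\in\operatorname{Div}(\epsilon)\setminus\overline{\mathcal D}$ with $|B|$ as large as possible. Then $b\notin B$, so the nonempty set $[q]\setminus B$ violates $(b,B)$. By (1) this set is not in $Q(\mathcal D)$, so it violates some $(c,C)\in\mathcal D$. This means that
$$c\notin B\qquad\text{and}\qquad C\subseteq B.$$
We have $c\ne b$, since otherwise $(b,B)$ would extend $(c,C)$. So $(b,B\cup\{c\})$ is a nontrivial member of $\operatorname{Div}(\epsilon)$, and by maximality it extends some $(b,B')\in\mathcal D^\circ$. But then $(b,B)$ extends
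$$(b,B')\circ(c,C)=\bigl(b,\ (B'\setminus\{c\})\cup C\bigr)\in\mathcal D^\circ,$$
a contradiction.

**The last assertion.** Since $\overline{\mathcal D}=\operatorname{Div}(\epsilon)$, (1) gives $Q(\mathcal D)\subseteq Q(\overline{\mathcal D})$. The reverse inclusion follows from $\mathcal D\subseteq\overline{\mathcal D}$. So the two ideals have the same generators. ∎

## 4. Complements

The operation $\circ$ is not associative, but one bracketing is always enough. This is the analogue of SLD-derivations [7].

**Corollary 2.** *Every nontrivial $(b,B)\in\overline{\mathcal D}$ extends a product $(\cdots(\rho_1\circ\rho_2)\circ\cdots)\circ\rho_s$ of members of $\mathcal D$ whose heads are distinct and lie outside $B$. In particular $s\le q-|B|$.*

*Proof.* Use downward induction on $|B|$. As in Section 3, there is $(c,C)\in\mathcal D$ with $c\notin B$ and $C\subseteq B$. If $c=b$, this one factor suffices. Otherwise take the product given by induction for $(b,B\cup\{c\})$, whose heads lie outside $B\cup\{c\}$, and compose it on the right with $(c,C)$. ∎

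The bound is attained. For $1\le s\le q-2$, take
$$B=\{s+1,\dots,q\},\qquad \rho_i=(i,\{i+1,q\}),\qquad \mathcal D=\{\rho_1,\dots,\rho_s\}.$$
Then $(1,B)$ extends the left-bracketed product of $\rho_1,\dots,\rho_s$, which is $(1,\{s+1,q\})$. For each $j\le s$, the set $\{1,\dots,j\}$ violates $(1,B)$ but no $\rho_i$ with $i\ne j$. By (1) and Theorem 1, $(1,B)$ cannot be deduced from $\mathcal D\setminus\{\rho_j\}$. So all $s=q-|B|$ factors are needed.

Next we reprove [1, Propositions 3.3(1) and 4.1].

**Proposition 3.** *Suppose $|C|\ge2$ for all $(c,C)\in\mathcal D$, and let $r\ge1$. The monomials $\epsilon^{\mathbf a}=\prod_i\epsilon_i^{a_i}$, for $\mathbf a\in\mathbb N^q$ with $\sum a_i=r$, are distinct and minimally generate $\mathcal E_{\mathcal D}^{\,r}$.*

*Proof.* The case $q=1$ is clear, so let $q\ge2$. The set $[q]\setminus\{j\}$ meets every set of size at least two, so it lies in $Q(\mathcal D)$. Its variable has exponent $r-a_j$ in $\epsilon^{\mathbf a}$. Hence $\epsilon^{\mathbf a}\mid\epsilon^{\mathbf a'}$ forces $a_j\ge a'_j$ for all $j$. Both vectors have sum $r$, so $\mathbf a=\mathbf a'$. ∎

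This also gives the equivalences of [1, Theorem 3.11]. Under the hypothesis of Proposition 3, the ideal $\mathcal E_{\mathcal D}$ determines $Q(\mathcal D)$, which indexes the variables in its minimal generators. By (1), $Q(\mathcal D)$ determines $\operatorname{Div}(\epsilon)=\overline{\mathcal D}$. This in turn determines $\mathcal E_{\overline{\mathcal D}}=\mathcal E_{\mathcal D}$. Finally, $\overline{\mathcal D}$ is determined by its minimal nontrivial members, since it consists of their extensions and the trivial relations.

## 5. Betti numbers

We now prove Theorem B of [1], in the more detailed form of its Theorems 4.4 and 4.5. There these are obtained from results of [3], [4] and [6]. We treat both by one change of rings.

The map $\psi$ below is the map of [3], extended to arbitrary monomials by the idea of polarization. Transporting a resolution by relabelling is an idea of Gasharov, Peeva and Welker [6].

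We use two standard facts.

- **Taylor's resolution** [10], [11, Exercise 17.11]. Let $w=(w_1,\dots,w_N)$ be any list of monomials, possibly redundant. The ideal they generate has a multigraded free resolution $T(w)$. It has one basis element $e_\sigma$ for each nonempty $\sigma\subseteq[N]$, of homological degree $|\sigma|-1$ and multidegree $w_\sigma=\operatorname{lcm}(w_j:j\in\sigma)$. For $|\sigma|\ge2$, with the usual simplicial signs,
$$\partial e_\sigma=\sum_{j\in\sigma}\pm\frac{w_\sigma}{w_{\sigma\setminus\{j\}}}\,e_{\sigma\setminus\{j\}}.$$
- **Minimal resolutions** (the multigraded form of [11, Theorem 20.2]). Every multigraded free resolution of a monomial ideal is the direct sum of the minimal one and a split exact complex.

**Theorem 4.** *Let $m=(m_1,\dots,m_q)$ be monomials generating a proper ideal $I$ of $R=\mathsf k[x_1,\dots,x_n]$, and suppose $\mathcal D\subseteq\operatorname{Div}(m)$. There is a $\mathsf k$-algebra map $\psi:S\to R$, sending monomials to monomials, with the following properties.*

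*(a) $\psi(\epsilon_B)=m_B$ for all nonempty $B\subseteq[q]$. Thus $\psi$ restricts to a join-preserving map from the lattice of lcms of the $\epsilon_i$ onto that of the $m_i$.*

*(b) Let $r\ge1$, and suppose that $r=1$ or that the $m_i$ are square-free. If $F$ is the minimal multigraded free resolution of $\mathcal E_{\mathcal D}^{\,r}$, then $F\otimes_SR$ is a multigraded free resolution of $I^r$. Hence, for all $i\ge 0$ and all monomials $\mu\in R$,*
$$\beta_i(I^r)\le\beta_i(\mathcal E_{\mathcal D}^{\,r}),\qquad \beta_{i,\mu}(I^r)\le\sum_{v:\ \psi(v)=\mu}\beta_{i,v}(\mathcal E_{\mathcal D}^{\,r}).$$
*Any simplicial complex supporting a resolution of $\mathcal E_{\mathcal D}^{\,r}$ supports one of $I^r$ after relabelling by $\psi$.*

*(c) If $\operatorname{Div}(m)=\overline{\mathcal D}$, the lattice map in (a) is an isomorphism, and for $r=1$ the resolution $F\otimes_SR$ is minimal. In particular $\beta_i(I)=\beta_i(\mathcal E_{\mathcal D})$ for all $i$.*

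*Proof.* (a) For $k\in[n]$ and $t\ge1$, put $A(k,t)=\{i:x_k^t\mid m_i\}$. If $(c,C)\in\mathcal D$ and $x_k^t\mid m_c$, then $x_k^t\mid m_i$ for some $i\in C$. So $A(k,t)$ is empty or belongs to $Q(\mathcal D)$. Define
$$\psi(y_A)=\prod_{(k,t):\ A(k,t)=A}x_k .$$
The exponent of $x_k$ in $\psi(\epsilon_B)$ is the number of $t\geq 1$ for which $A(k,t)$ meets $B$. This is the exponent of $x_k$ in $m_B$. Joins are preserved because in both lattices they correspond to unions of index sets.

(b) Let $w$ list the products of $r$ of the $\epsilon_i$. By (a), the list $\psi(w)$ generates $I^r$. We claim that
$$\psi(w_\sigma)=\operatorname{lcm}(\psi(w_j):j\in\sigma)\quad\text{for all nonempty }\sigma.\tag{2}$$
For $r=1$ this is (a). If the $m_i$ are square-free, only $t=1$ contributes to $\psi$. For any monomial $v$, the exponent of $x_k$ in $\psi(v)$ is then the exponent of $y_{A(k,1)}$ in $v$, or $0$ if $A(k,1)$ is empty. So $\psi$ commutes with all lcms, and (2) holds.

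By (2) and the formula for $\partial$,
$$T(w)\otimes_SR=T(\psi(w)).$$
Write $T(w)\cong F\oplus G$ with $G$ split exact. Then $G\otimes_SR$ is split exact, so $F\otimes_SR$ resolves $I^r$. A basis element of multidegree $v$ becomes one of multidegree $\psi(v)$, and both inequalities follow.

Every other multigraded free resolution of $\mathcal E_{\mathcal D}^{\,r}$ is also the sum of $F$ and a split exact complex, so it too becomes a resolution of $I^r$. If it is supported on a simplicial complex, then by (2) its image is supported on the same complex, relabelled by $\psi$.

(c) By Theorem 1, $\operatorname{Div}(m)=\operatorname{Div}(\epsilon)$. For any list $u$, we have $u_B\mid u_{B'}$ exactly when $(b,B')\in\operatorname{Div}(u)$ for all $b\in B$. Therefore
$$m_B\mid m_{B'}\iff\epsilon_B\mid\epsilon_{B'},$$
and the lattice map is an isomorphism.

Since $F$ is a summand of $T(\epsilon)$, its basis elements have multidegrees of the form $\epsilon_B$. By minimality, each nonzero entry of its differential is a scalar multiple of some $\epsilon_B/\epsilon_{B'}\ne1$. The image of this entry is a scalar multiple of $m_B/m_{B'}$, which is not $1$ because the lattice map is injective. So $F\otimes_SR$ is minimal. ∎
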